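\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\ep}{\epsilon}
\begin{document}
\thispagestyle{empty}
\begin{center}
{\LARGE\bf Torsion walls and the nonlinear capacitor.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2.0cm}
\begin{abstract}
The capacitor problem in Garcia de Andrade's electrodynamics with a torsion
potential is treated without linearization, for thin plates of any smooth shape.
Above a sharp critical voltage there is exactly one static state with positive
torsion potential, and it has the least energy for its charges. At high voltage
$U$ the torsion potential is, up to $O(\log U)$, the Newton or Yukawa potential
of uniform layers of strength proportional to $U^2$ on the plates. The charges
obey a cubic law $Q=q_3U^3+q_1U+o(U)$, and both coefficients are found in closed
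form. The same law holds for domain walls held between the plates, which are
shown to be local minima of the energy. For infinite parallel plates and massless
torsion there is no solution of one sign, but there is a unique antisymmetric
flat wall at every voltage. The static equations are those of the electrostatic
Klein-Gordon-Maxwell system, so the cubic law holds for that system too.
\end{abstract}
\newpage

A Lagrangian for flat domain walls, in which the photon acquires a mass from a
scalar torsion potential, was introduced by Garcia de Andrade \cite{GA} and
applied by him to a parallel plate capacitor. His calculation is of first order in
the torsion potential, so the electric field does not feel the torsion. As we
shall see, the complete static equations form the electrostatic
Klein-Gordon-Maxwell system. d'Avenia, Pisani and Siciliano \cite{DPS} solved this
system in a bounded domain under a smallness condition on the boundary potential
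or flux, and Lazzo and Pisani \cite{LP} treated variable couplings, again for
small flux. A charged scalar field in a strong capacitor field was studied
semiclassically and numerically in \cite{AW,SZ}. The screening of prescribed
charges has been studied by perturbative, approximate and numerical methods
\cite{IO,FL,ACKMR}, and the instability near a charged shell is discussed in
\cite{BHLX}. We know of no charge-voltage law for this system in a strong field.
Here we prove such a law, with two explicit terms, for any number of plates of
any smooth shape. We also show that the plates can hold a domain wall without the
help of a symmetry breaking potential. The metric is flat and the fields are
classical.

The Lagrangian of \cite{GA} is
\begin{equation}
L=-\tfrac14F^2+\tfrac12|D_\mu\phi|^2-V(\phi),\qquad
D_\mu=\partial_\mu-ifA_\mu-igS_\mu ,
\label{lag}
\end{equation}
where $\phi$ is real and $S_\mu=\partial_\mu\phi$ is the torsion vector. We take
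$f>0$ and signature $(+,-,-,-)$. The vector $B_\mu=A_\mu+(g/f)S_\mu$ has the same
field tensor as $A_\mu$, and
\begin{equation}
L=-\tfrac14F^2+\tfrac12(\partial\phi)^2+\tfrac12f^2\phi^2B_\mu B^\mu-V(\phi)
\label{lag2}
\end{equation}
identically. We thus keep the mixed term $fg\phi^2A^\mu S_\mu$, which is omitted
in the expansion made in \cite{GA}. The photon mass is $f|\phi|$. We take
$V=\frac12m^2\phi^2$ with $m\ge0$; the capacitor of \cite{GA} has $m=0$.

Let the plates $\Sigma_1,\dots,\Sigma_N$ be disjoint, compact, connected, smooth,
two-sided surfaces with smooth rims, and let $\Sigma$ be their union. The length
of the rim of $\Sigma_i$ is $\ell_i$, which is zero for a closed surface. The
plates impose no condition on $\phi$. They are held at potentials $U_i=Uh_i$, with
fixed $h_i\ne0$ and $U>0$. For static fields with $B_\mu=(a,\mathbf 0)$ we have
$A_0=a$ and $\mathbf E=-\nabla a$, and the field equations reduce to
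\begin{equation}
(-\nabla^2+m^2)\phi=f^2a^2\phi\ \hbox{ in }\mathbb R^3,\quad
\nabla^2a=f^2\phi^2a\ \hbox{ off }\Sigma,\quad a=U_i\ \hbox{ on }\Sigma_i .
\label{eq}
\end{equation}
Let $H$ be the completion of $C_c^\infty(\mathbb R^3)$ in the norm
$\|\phi\|^2=\int(|\nabla\phi|^2+m^2\phi^2)$. Solutions are required to have finite
energy and to vanish at infinity, in the sense that $\phi\in H$, $a\in L^6$ and
$\nabla a,\phi a\in L^2$. The charges $Q_i$ of any configuration, static or not,
are given by Gauss' law,
\begin{equation}
\int(-\mathbf E\cdot\nabla v+f^2\phi^2B_0\,v)=\sum_iQ_i\,v|_{\Sigma_i},
\label{gauss}
\end{equation}
for all $v$ of finite energy which are constant on each plate.

To state the results, let $a_0$ be the ordinary electrostatic potential for $U=1$,
and define $U_c$ by
\begin{equation}
f^2U_c^2=\inf_{\chi\ne0}\ \|\chi\|^2\Big/\int a_0^2\chi^2 .
\label{Uc}
\end{equation}
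Hardy's inequality shows that $U_c>0$. For signs $s_j=\pm1$ put
\begin{equation}
G(x)=\frac{e^{-m|x|}}{4\pi|x|},\qquad
\Phi_j(x)=\int_{\Sigma_j}G(x-y)\,d\Sigma_y,\qquad
\Psi=\sum_js_jh_j^2\,\Phi_j .
\label{Psi}
\end{equation}
We call the signs admissible if $s_i\Psi>0$ on $\Sigma_i$ for every $i$. Equal
signs are always admissible. We shall prove the following.

\medskip\noindent
(A) {\it For $U\le U_c$ there is no solution of (\ref{eq}) with $\phi>0$. For
$U>U_c$ there is exactly one. It has the least energy among all configurations,
static or not, with the same charges $Q_i$.}

\medskip\noindent
(B) {\it For every admissible choice of signs and all large $U$ there is a
solution of (\ref{eq}) such that, as $U\to\infty$,
\begin{equation}
\phi=fU^2\,\Psi+O(\log U)
\label{phi}
\end{equation}
uniformly in space, and
\begin{equation}
\begin{split}
Q_i={}&2f^2U^3h_i\int_{\Sigma_i}|\Psi|\,d\Sigma\\
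&+Uh_i\Big[\ell_i-\frac34h_i^2\int_{\Sigma_i}\frac{d\Sigma}{|\Psi|}
+\frac38\sum_js_is_jh_j^4\int_{\Sigma_j}\frac{\Phi_i}{\Psi^2}\,d\Sigma\Big]+o(U).
\end{split}
\label{law}
\end{equation}
If all $s_j=1$ it is the solution of (A). If the signs differ, $\phi$ changes sign
between the plates, and this domain wall is a local minimum of the energy at fixed
charges, nearness being measured by the norm of $H$.}

\medskip
The law (\ref{law}) is our main result. For a single plate at potential $U$ it
reads
\begin{equation}
Q=2f^2U^3\int_\Sigma\Phi\,d\Sigma
+\Big(\ell-\frac38\int_\Sigma\frac{d\Sigma}{\Phi}\Big)U+o(U).
\end{equation}
For example, let $m=0$. On a spherical shell of radius $R$ we have $\Phi=R$. On a
disc of radius $R$ we have $\Phi=(R/\pi)\mathsf E(r/R)$, where $\mathsf E$ is the
complete elliptic integral of the second kind as a function of the modulus. Hence
\begin{align}
Q_{\rm shell}&=8\pi f^2R^3U^3-\frac{3\pi}2RU+o(U),\\
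Q_{\rm disc}&=\frac83f^2R^3U^3
+\Big(2\pi-\frac{3\pi^2}4\int_0^1\frac{x\,dx}{\mathsf E(x)}\Big)RU+o(U),
\end{align}
in place of Maxwell's $4\pi RU$ and $8RU$. For a parallel plate capacitor, or any
two mirror image plates on opposite sides of the plane $x_3=0$ with $h_1=-h_2$,
opposite signs are admissible because $G$ decreases with distance. We shall see
that the wall can then be taken exactly flat, with $\phi$ vanishing only on
$x_3=0$. In the proofs we set $f=1$; the coupling is restored by multiplying
$\phi$, $a$, $U$ and $Q_i$ by $f$.

Let us begin with (A). We eliminate the electric potential as Benci and Fortunato
do \cite{BF}. Put
\begin{equation}
\mathcal L(\phi,a)=\tfrac12\|\phi\|^2-\tfrac12\int(|\nabla a|^2+\phi^2a^2),\qquad
J(\phi)=\max_a\mathcal L(\phi,a),
\end{equation}
where $a$ takes the values $U_i$ on the plates. By strict concavity the maximum is
attained at a single $a[\phi]$, the solution of the second equation in (\ref{eq}).
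Since $|a[\phi]|$ is subharmonic off $\Sigma$, we have $|a[\phi]|\le CU/\jx$, where
$\jx=1+|x|$. By Hardy's inequality $a[\phi]\chi\in L^2$ for all $\chi\in H$.
Subtraction of the equations for two fields $\phi_1,\phi_2$ gives
\begin{equation}
\int|\nabla(a[\phi_1]-a[\phi_2])|^2\le CU^2\int|\phi_1^2-\phi_2^2|\,\jx^{-2}.
\label{cont}
\end{equation}
Cutting off $a[\phi]$ at large distance shows that $J$ is also the supremum of
$\mathcal L(\cdot,a)$ over bounded $a$ of compact support. Each of these
functionals is weakly lower semicontinuous on $H$, and so is $J$. The plates have
no volume, so one such $a$ has an $L^3$ norm small enough for Sobolev's inequality
to give $\int a^2\phi^2\le\frac12\|\phi\|^2$. Thus $J\ge\frac14\|\phi\|^2-{\rm const}$,
and $J$ has a minimizer. We may take it nonnegative, since $J(|\phi|)=J(\phi)$.
For $\chi\in C_c^\infty$ and $a_t=a[\phi+t\chi]$ we have
\begin{equation}
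0\le J(\phi+t\chi)-J(\phi)\le\mathcal L(\phi+t\chi,a_t)-\mathcal L(\phi,a_t).
\label{var}
\end{equation}
Division by $t\to0^\pm$, with (\ref{cont}), yields the first equation in
(\ref{eq}). If $\phi=0$, division by $t^2$ yields
\begin{equation}
\|\chi\|^2\ge\int a^2\chi^2\quad\hbox{for all }\chi\in H,
\label{stab}
\end{equation}
with $a=Ua_0$. For $U>U_c$ this is false. The minimizer is then nonzero, and it is
positive by the strong maximum principle.

Every positive solution satisfies (\ref{stab}), because the difference of the two
sides is $\int\phi^2|\nabla(\chi/\phi)|^2$ for $\chi\in C_c^\infty$. For $U\le U_c$
the solution $(0,Ua_0)$ satisfies it too. Let $(\phi_1,a_1)$ and $(\phi_2,a_2)$ be
solutions with $\phi_1,\phi_2\ge0$ which satisfy (\ref{stab}). Since
$\|\phi_i\|^2=\int a_i^2\phi_i^2$, the field $\phi_i$ minimizes
$\mathcal L(\cdot,a_i)$. Therefore
\begin{equation}
\mathcal L(\phi_1,a_2)\le\mathcal L(\phi_1,a_1)\le\mathcal L(\phi_2,a_1)
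\le\mathcal L(\phi_2,a_2)\le\mathcal L(\phi_1,a_2).
\label{saddle}
\end{equation}
Equality holds throughout, so $a_1=a_2=a$. The equation for $a$ gives
$a^2\phi_1=a^2\phi_2$, and the equation for $\phi$ then gives $\phi_1=\phi_2$.
This proves both the uniqueness and the nonexistence in (A).

The energy $\mathcal E$ of any configuration of (\ref{lag2}) is at least
$\frac12\|\phi\|^2+\frac12\int(\mathbf E^2+\phi^2B_0^2)$, the other terms being
squares. With $v=a[\phi]$ we use $|\mathbf E+\nabla v|^2+\phi^2(B_0-v)^2\ge0$ and
(\ref{gauss}), and obtain
\begin{equation}
\mathcal E\ge\sum_iQ_iU_i+J(\phi).
\label{energy}
\end{equation}
Equality holds for solutions of (\ref{eq}). A solution which minimizes $J$,
globally or locally, therefore does the same for the energy at fixed charges. This
completes (A).

We turn to (B). Put $\lambda=U^2$, $\ep=1/\lambda$, $\phi=\lambda\psi$ and $a=Ub$.
For given $\psi$ let $b$ be the solution of
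\begin{equation}
\nabla^2b=\lambda^2\psi^2b\ \hbox{ off }\Sigma,\qquad b=h_i\ \hbox{ on }\Sigma_i,
\end{equation}
which vanishes at infinity. The remaining field equation is
\begin{equation}
\psi=T\psi,\qquad T\psi=G*\mu,\qquad\mu=\lambda\psi b^2 .
\end{equation}
The idea is simple. At distance $|z|$ from a plate $b$ is close to
$h_ie^{-\lambda|\psi z|}$. The integral of $\mu$ across this layer is then
$\pm h_i^2$, whatever the size of $\psi$, and so $T$ is nearly the constant map
$\Psi$. We now make this precise. Below, $C$ and $c$ are positive constants
independent of $\lambda$.

Extend each plate slightly beyond its rim and use normal coordinates
$x=y+zn(y)$. The volume element is $\mathcal J\,d\Sigma\,dz$, with
$\mathcal J=1+\mathcal H(y)z+O(z^2)$, and $\nabla^2z=\mathcal H+O(z)$. Let $\eta(x)$
be the distance to $\Sigma$, and let $\rho(x)$ be the smaller of $1$ and the
distance to the rims. Fix small $\delta\le\frac14$ and $c_0>0$ such that the region
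$\eta\le2\delta$ has one component for each plate, the coordinates are regular
there, and $s_i\Psi\ge3c_0$ on the $i$th component. By the slab we mean the set
$y\in\Sigma$, $|z|<\delta$. Let $K$ be the set of functions with
\begin{equation}
|\psi-\Psi|\le c_0\jx^{-3/4},\qquad|\psi(x)-\psi(x')|\le M|x-x'|^{1/2},
\label{K}
\end{equation}
where $M$ is chosen below. It is convex and compact in the uniform norm. If all
$s_j=1$ we also require $\psi\ge0$. For the wall between mirror image plates we
require instead that $\psi$ be odd in $x_3$ and have the sign of $\Psi$ or vanish.
The map $T$ preserves these extra conditions.

For $\psi\in K$ we have $|\psi|\ge2c_0$ where $\eta\le2\delta$. If
$\eta(x)\le\delta$, compare $|b|$ with the radial solution of
$\nabla^2w=4c_0^2\lambda^2w$ in the ball of radius $\eta(x)$ about $x$. Elsewhere
use that $|b|$ is subharmonic. This gives
\begin{equation}
|b|\le Ce^{-c_0\lambda\min(\eta,\delta)}\jx^{-1},\qquad
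|\mu|\le C\lambda e^{-2c_0\lambda\min(\eta,\delta)}\jx^{-11/4},
\label{decay}
\end{equation}
with $C$ independent of $M$. In particular $|\mu|$ has mass at most $Cr^2$ in any
ball of radius $r$. It follows that $T\psi$ is bounded and changes by at most
$Cr\log(2/r)$ over a distance $r\le1$. We fix $M$, independently of $\lambda$, so
that $\Psi$ and all the $T\psi$ obey the second condition in (\ref{K}).

Next we estimate $b$ near an interior point $y$ of $\Sigma_i$. Let
$\kappa=|\psi(y)|$, and let $\mathcal B_y$ be the ball of radius
$R=\delta\rho(y)$ about $y$. Suppose that, for some $\omega\ge\ep$,
\begin{equation}
|\psi(x)-\psi(y)|\le\omega\,(1+\lambda|x-y|)\quad\hbox{in }\mathcal B_y .
\label{omega}
\end{equation}
By (\ref{K}) this holds with $\omega=C\ep^{1/2}$. The function
$u=b-h_ie^{-\lambda\kappa|z|}$ vanishes on the plate, and on either side of it
\begin{equation}
(-\nabla^2+\lambda^2\psi^2)u=-h_i\big[\lambda^2(\psi^2-\kappa^2)
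+\lambda\kappa\,{\rm sgn}(z)\nabla^2z\big]e^{-\lambda\kappa|z|}.
\label{u}
\end{equation}
The right side is at most $C\lambda^2\omega(1+\lambda|x-y|)e^{-c_0\lambda|z|}$ in
modulus. Convolve this bound, restricted to $\mathcal B_y$, with
$e^{-2c_0\lambda|x|}/4\pi|x|$, and add the radial solution of
$\nabla^2w=4c_0^2\lambda^2w$ which equals $2\max|h_j|$ on $\partial\mathcal B_y$.
The sum is a supersolution for $\pm u$. Since $|z|$ has Lipschitz constant one, the
maximum principle gives
\begin{equation}
|u(x)|\le C\omega(1+\lambda|x-y|)e^{-c_0\lambda|z|}+Ce^{-c_0\lambda(R-|x-y|)} .
\label{ubound}
\end{equation}
On the normal through $y$ we use this for $|z|\le R/3$ and (\ref{decay}) beyond,
and find
\begin{equation}
|u(y+zn)|\le C\big(\omega+e^{-c\lambda\rho(y)}\big)e^{-c\lambda|z|},\qquad|z|<\delta .
\label{normal}
\end{equation}

Define $\mu^0$ to be zero outside the slab, and inside it put
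\begin{equation}
\mu^0\,d^3x=s_ih_i^2\,\lambda\kappa(y)\,e^{-2\lambda\kappa(y)|z|}\,d\Sigma\,dz .
\end{equation}
Outside the slab $\min(\eta,\delta)\ge\delta\rho$. Hence (\ref{decay}) and
(\ref{normal}) give
\begin{equation}
|\mu-\mu^0|\le C\omega\lambda e^{-c\lambda|z|}\,1_{\rm slab}
+C\lambda e^{-c\lambda\rho(x)}\jx^{-11/4}.
\label{mu}
\end{equation}
With $\omega=C\ep^{1/2}$, the masses of these two terms in a ball of radius
$r\le1$ are at most $C\ep^{1/2}\min(\lambda r^3,r^2)$ and
$C\min(\lambda r^3,\ep r)$. Their potentials are therefore at most
$C\ep^{1/2}\jx^{-3/4}$ and $C\ep\log\lambda\,\jx^{-3/4}$, and their convolutions
with $|\nabla G|$ are at most $C\ep^{1/2}\log\lambda$ and $C$. Up to an
exponentially small error, $\mu^0$ arises from the uniform layers $s_ih_i^2$ by
moving mass along the normals. Also
\[
\int_\Sigma|G(x-y-zn)-G(x-y)|\,d\Sigma_y\le C|z|\log(2/|z|)\,\jx^{-1}.
\]
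Thus $|G*\mu^0-\Psi|\le C\ep\log\lambda\,\jx^{-1}$, and $T$ maps $K$ into itself
for large $\lambda$. It is continuous by (\ref{cont}), (\ref{decay}) and dominated
convergence. Schauder's theorem provides a fixed point. Since $\mu\in L^{6/5}$, it
belongs to $H$ and gives a solution of (\ref{eq}). If all $s_j=1$ this solution is
positive, so it is the one in (A). In the mirror case it vanishes only on $x_3=0$,
since the Green function of a half space is positive.

From now on $\psi$ is this fixed point. We claim that
\begin{equation}
|\nabla\psi|+|\nabla\Phi_j|\le C\log\big(2/\rho(y)\big)\quad\hbox{in }\mathcal B_y .
\label{grad}
\end{equation}
Consider a single layer on a smooth surface, with density of unit $C^{1/2}$ norm.
At distance $r$ from its rim its field is at most $C\log(2+1/r)$. Indeed, the part
of the surface farther than $c\min(r,1)$ from the nearest point gives the
logarithm. The rest may be replaced, with an integrable error, by a uniform
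tangent disc, whose field on the axis is bounded. This applies directly to
$\Phi_j$. The source $\mu^0$ is an integral over $z$ of single layers on parallel
surfaces. Their densities have $C^{1/2}$ norm at most $C\lambda e^{-c\lambda|z|}$,
and their rims are at distance at least $c\rho(y)$ from $\mathcal B_y$. Finally, we
have just seen that $\nabla G*(\mu-\mu^0)$ is bounded. This proves (\ref{grad}).

We may therefore take $\omega=C\ep\log(2/\rho(y))$ in (\ref{omega})--(\ref{mu}).
The function $\log(2/\rho)$ lies in $L^p(\Sigma)$ for all finite $p$, so its single
layer potential is bounded. The first term of (\ref{mu}) now has potential
$O(\ep)$. Hence $\psi-\Psi=O(\ep\log\lambda)$, which is (\ref{phi}).

To reach the linear term in (\ref{law}) we need the first correction inside the
layer. Fix an interior point $y\in\Sigma_j$, and write $h=h_j$, $k=|\Psi(y)|$,
$x=y+\ep X$ and $t=X\cdot n$. Note that $\kappa\to k$. By (\ref{grad}) the
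functions $\lambda(|\psi|-\kappa)$ are uniformly Lipschitz in $X$. Every
subsequential limit $w$ satisfies $-\nabla^2w=h^2ke^{-2k|t|}$ and $w(0)=0$. By
Liouville's theorem
\begin{equation}
w=p\cdot X-\frac{h^2}{2k}W(k|t|),\qquad W(\tau)=\tau-\tfrac12+\tfrac12e^{-2\tau},
\end{equation}
for some vector $p$. In the same way, the limits of
$\lambda(\Phi_i(x)-\Phi_i(y))$ equal $-\frac12\delta_{ij}|t|$ plus a linear
function. By (\ref{u}), (\ref{ubound}) and elliptic estimates, $\lambda u$
converges locally uniformly along a further subsequence. The limit $u_1$ grows at
most linearly, vanishes on $t=0$, and for $t\ne0$ satisfies
\begin{equation}
(-\nabla^2+k^2)u_1=-hk\,\big(2w+\mathcal H\,{\rm sgn}\,t\big)e^{-k|t|}.
\end{equation}
Such a solution is unique by the maximum principle. The terms in $p$ and
$\mathcal H$ are odd under $X\to-X$, so the even part of $u_1$ is
$h^3k^{-2}P(k|t|)$, where $-P''+P=We^{-\tau}$ and $P(0)=0$. That is,
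\begin{equation}
P(\tau)=\Big(\frac{\tau^2}4+\frac1{16}\Big)e^{-\tau}-\frac1{16}e^{-3\tau}.
\end{equation}
We now integrate along the normal $x=y+\ep tn$, $|t|<\lambda\delta$, with
(\ref{normal}) and (\ref{grad}) as dominating bounds. All odd terms drop out,
including the one from $\mathcal J$. The limits are therefore independent of the
subsequence:
\begin{align}
\lambda\Big[\int\psi^2b\,\mathcal J\,dt-2h\kappa\Big]&\to
\frac{2h^3}k\int_0^\infty(P-We^{-\tau})\,d\tau=-\frac{h^3}{4k},\label{i1}\\
\lambda\Big[\int|\psi|b^2\mathcal J\,dt-h^2\Big]&\to
\frac{h^4}{k^2}\int_0^\infty(4Pe^{-\tau}-We^{-2\tau})\,d\tau=\frac{3h^4}{16k^2},
\label{i2}\\
\lambda\int\big(\Phi_i(x)-\Phi_i(y)\big)|\psi|b^2\mathcal J\,dt&\to
-\delta_{ij}\frac{h^2}k\int_0^\infty\tau e^{-2\tau}d\tau=-\delta_{ij}\frac{h^2}{4k}.
\label{i3}
\end{align}
Here the integrals of $P$, $We^{-\tau}$, $Pe^{-\tau}$ and $We^{-2\tau}$ are
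$\frac{13}{24}$, $\frac23$, $\frac5{64}$ and $\frac18$. The same two bounds show
that each left side is at most
$C[\log(2/\rho(y))+\lambda e^{-c\lambda\rho(y)}]$ in modulus. Let $\xi$ be the
signed geodesic distance from the rim, positive on the plate, and fix a large
number $\Lambda$. By dominated convergence we may integrate
(\ref{i1})--(\ref{i3}) over the part $\xi>\ep\Lambda$ of the plates. In the limit
this gives the integrals of the right sides over the whole plates, with an error
at most $Ce^{-c\Lambda}$.

It remains to examine the region $\xi<\ep\Lambda$ around the rims. At a point of
the rim, where $|\Psi|=k$, magnify lengths by $\lambda k$ and put
$X_1=\lambda k\xi=r\cos\theta$, $X_2=\lambda kz=r\sin\theta$, $0\le\theta\le2\pi$.
Every subsequential limit $\beta$ of $b/h$ is a bounded solution of
$\nabla^2\beta=\beta$ off a half plane, equal to one on the open half plane. There
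is only one such solution. For the modulus of the difference of two of them is a
bounded subsolution off the edge, hence on all of space since a line has zero
capacity, and so it vanishes. The solution is Sommerfeld's \cite{So}, at imaginary
wave number:
\begin{equation}
\beta=\frac12\sum_\pm e^{\pm X_2}\,
{\rm erfc}\Big[\sqrt r\Big(\sin\frac\theta2\pm\cos\frac\theta2\Big)\Big],\qquad
\frac{\partial\beta}{\partial X_1}=\frac{e^{-r}}{\sqrt{\pi r}}\sin\frac\theta2 .
\end{equation}
It tends exponentially to $e^{-|X_2|}$ as $X_1\to+\infty$. With $\Theta$ the step
function, an integration by parts gives
\begin{equation}
\int\big(\beta-\Theta(X_1)e^{-|X_2|}\big)d^2X
=-\int_0^\infty\frac{r^{3/2}e^{-r}}{\sqrt\pi}dr
\int_0^{2\pi}\cos\theta\sin\frac\theta2\,d\theta=1 .
\label{e1}
\end{equation}
We also integrate the two-dimensional identity
\[
\nabla\cdot\big[X(|\nabla\beta|^2+\beta^2)-2(X\cdot\nabla\beta)\nabla\beta\big]
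=2\beta^2
\]
over $X_1<Y$. There is no flux through the plate, where $X$ is tangential and
$X\cdot\nabla\beta=0$. There is none at the tip, where $\nabla\beta=O(r^{-1/2})$.
The flux through $X_1=Y$ is $2Y+o(1)$ as $Y\to\infty$. Hence
\begin{equation}
\int\big(\beta^2-\Theta(X_1)e^{-2|X_2|}\big)d^2X=0 .
\label{e2}
\end{equation}
By (\ref{decay}), dominated convergence applies in the region $\xi<\ep\Lambda$.
Let first $\lambda\to\infty$ and then $\Lambda\to\infty$. Per unit length of rim,
the contribution of this region to
$\lambda^2\int\psi^2b\,d^3x-2\lambda h\int\kappa\,d\Sigma$ tends to $h$ times
(\ref{e1}). Its contribution to
$\lambda[\int\Phi_i\mu\,d^3x-s_jh^2\int\Phi_i\,d\Sigma]$ tends to $s_jh^2\Phi_i/k$
times (\ref{e2}), which is zero.

We can now compute the charges. In (\ref{gauss}) take a smooth $v$ equal to one
within distance $\delta$ of $\Sigma_i$ and to zero beyond $2\delta$. By
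(\ref{decay}), $Q_i/U$ equals $\lambda^2\int\psi^2b\,v$ up to an exponentially
small term. Then (\ref{i1}) and (\ref{e1}) give
\begin{equation}
\frac{Q_i}U=2\lambda s_ih_i\int_{\Sigma_i}\psi\,d\Sigma
-\frac{h_i^3}4\int_{\Sigma_i}\frac{d\Sigma}{|\Psi|}+h_i\ell_i+o(1).
\label{q1}
\end{equation}
By the symmetry of $G$ we have $\int_{\Sigma_i}\psi\,d\Sigma=\int\Phi_i\mu\,d^3x$
and $\int_{\Sigma_i}\Psi\,d\Sigma=\sum_js_jh_j^2\int_{\Sigma_j}\Phi_i\,d\Sigma$. So
(\ref{i2}), (\ref{i3}) and (\ref{e2}) give
\begin{equation}
\lambda\int_{\Sigma_i}(\psi-\Psi)\,d\Sigma\to
\frac3{16}\sum_js_jh_j^4\int_{\Sigma_j}\frac{\Phi_i}{\Psi^2}\,d\Sigma
-\frac{s_ih_i^2}4\int_{\Sigma_i}\frac{d\Sigma}{|\Psi|}.
\label{q2}
\end{equation}
Substitution of (\ref{q2}) into (\ref{q1}) proves (\ref{law}). There is a check on
the constants. The two terms of (\ref{law}) are $\partial\mathcal F/\partial U_i$,
where
\begin{equation}
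\begin{split}
\mathcal F={}&\frac{f^2}2\sum_{i,j}s_is_jU_i^2U_j^2\int_{\Sigma_i}\Phi_j\,d\Sigma
+\frac12\sum_i\ell_iU_i^2\\
&-\frac3{16}\sum_iU_i^4\int_{\Sigma_i}\frac{d\Sigma}{|\sum_js_jU_j^2\Phi_j|}.
\end{split}
\end{equation}
They thus obey the reciprocity relation
$\partial Q_i/\partial U_j=\partial Q_j/\partial U_i$, which was not used in
deriving them.

To finish (B) we show that the solution is a local minimum of $J$. Let
$\chi\in H$, and let $v$ vanish on $\Sigma$ and outside the slab. By the field
equations, $\mathcal L(\phi+\chi,a+v)-\mathcal L(\phi,a)$ has no linear part. Its
quadratic part is $\frac12q$, where
\begin{equation}
q(\chi,v)=\|\chi\|^2-\int a^2\chi^2-\int(|\nabla v|^2+\phi^2v^2)-4\int\phi a\chi v .
\end{equation}
We claim that for large $U$ every $\chi$ with $\|\chi\|=1$ admits a $v$ with
$q\ge\frac12$. Suppose not. Take counterexamples $\chi$ along a sequence
$U\to\infty$, converging weakly to some $\chi_*$. Their traces converge in
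$L^2(\Sigma)$, and $\int_\Sigma|\chi(y+zn)-\chi(y)|^2d\Sigma\le C|z|$. The part of
$\int a^2\chi^2$ outside the slab tends to zero by (\ref{decay}): it is
$O(\ep^{1/3})$ near the rims by Sobolev's inequality, and exponentially small
elsewhere by Hardy's. Thus $\int a^2\chi^2\to\int_\Sigma h^2\chi_*^2/k\,d\Sigma$,
with $h=h_i$ on $\Sigma_i$ and $k=|\Psi|$. Choose
\[
v=-Us_ih_i\,\zeta(y)\,|z|\,e^{-\lambda k(y)|z|},
\]
cut off near $|z|=\delta$, where $\zeta$ is smooth and vanishes near the rims.
Elementary integrals in $z$ give
\[
\int(|\nabla v|^2+\phi^2v^2)\to\int_\Sigma\frac{h^2\zeta^2}k\,d\Sigma,\qquad
-4\int\phi a\chi v\to2\int_\Sigma\frac{h^2\zeta\chi_*}k\,d\Sigma .
\]
So $q\to1-\int_\Sigma h^2(\chi_*-\zeta)^2/k\,d\Sigma$. This exceeds $\frac12$ when
$\zeta$ is close to $\chi_*$ in $L^2(\Sigma)$, a contradiction.

Now fix a large $U$. The conditions $\|\chi\|=1$ and $q\ge\frac12$ bound
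$\int|\nabla v|^2$. The cubic and quartic terms of $\mathcal L$ contain $v$, so
they are supported in the slab and are bounded by Sobolev's inequality. For
$0<\tau\le1$ it follows that
\begin{equation}
J(\phi+\tau\chi)\ge\mathcal L(\phi+\tau\chi,a+\tau v)
\ge J(\phi)+\tfrac14\tau^2-C_U\tau^3,
\end{equation}
uniformly in $\chi$. Together with (\ref{energy}) this completes (B).

Let us finally return to the setting of \cite{GA}, with $m=0$ and infinite plates.
Now $z$ is a Cartesian coordinate, and the plates at $z=\pm d/2$ have potentials
$\pm U$. The equations are
\begin{equation}
\phi''=-f^2a^2\phi,\qquad a''=f^2\phi^2a\quad(z\ne\pm d/2),
\label{plane}
\end{equation}
with $\phi'$ continuous. The field $\phi$ is concave wherever it is positive. It
therefore cannot be positive and tend to zero at infinity. The decaying
exponential of \cite{GA} belongs to the opposite sign in the first equation, which
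is not the sign given by (\ref{lag}). What the full equations have instead is a
wall.

\medskip\noindent
(C) {\it The system (\ref{plane}) has no solution with $\phi$ of one sign and not
identically zero. For every $U>0$ it has exactly one solution of finite energy per
unit area in which $\phi$ and $a$ are odd and $\phi>0$ for $z>0$. This $\phi$
increases from $-\phi_\infty$ to a finite value $\phi_\infty$. As $U\to\infty$, the
charge $\sigma$ per unit area of the positive plate and the photon mass far from
the wall are}
\begin{equation}
\sigma=f^2d\,U^3-\frac{3U}{4d}+o(U),\qquad
f\phi_\infty=\frac12f^2d\,U^2+\frac3{8d}+o(1).
\label{wall}
\end{equation}

\medskip
Put $f=1$ again. A nonnegative concave function on the line is constant, and then
$a^2\phi=0$ forces $\phi=0$. This is the first assertion. For the second, minimize
$J$ on the half line, with $\phi(0)=a(0)=0$, $a(d/2)=U$ and
$\|\phi\|^2=\int\phi'^2$. Here $0\le a[\phi]\le U$, and (\ref{cont}) holds without
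the weight. Cutting off $a[\phi]$ still shows that $J$ is weakly lower
semicontinuous. Coercivity follows from $\phi(z)^2\le z\|\phi\|^2$ and a trial
function $a$ with $\int za^2\le\frac12$. By (\ref{var}) a nonnegative minimizer
solves (\ref{plane}). It is not zero, since $a[0]=U$ for $z>d/2$ and (\ref{stab})
fails for this potential at every $U>0$. Its odd extension is the wall.

Any solution with $\phi>0$ on the half line is concave there, hence
nondecreasing. If its energy is finite, $a$ therefore decays exponentially beyond
the plate. So does $\phi'=\int_z^\infty a^2\phi$, and $\phi_\infty$ is finite. The
decay of $a$ makes all the terms in (\ref{saddle}) finite, and uniqueness follows
as before.

For large $U$ we repeat the fixed point argument with the Green function
$\min(z,z')$, so that $\Phi=\Psi=\min(z,d/2)$. In place of (\ref{K}) we require
$\psi\ge0$, $|\psi-\Psi|\le d/4$ and $|\psi'|\le Me^{-z}$. The first two conditions
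give $0\le b\le Ce^{-c\lambda|z-d/2|}$. Hence $(T\psi)'=\int_z^\infty\mu$ obeys the
third, for a suitable $M$ and large $\lambda$. Now (\ref{omega}) holds with
$\omega=C\ep$, there is no rim, and $T\psi-\Psi=O(\ep)$. The fixed point is the
wall, by uniqueness. The limits (\ref{i1})--(\ref{i3}) hold with $h=1$ and
$k=d/2$. Then (\ref{q1}) and (\ref{q2}), taken per unit area, give
$\sigma=2kU^3-3U/(8k)+o(U)$. By (\ref{i2}),
$\phi_\infty=\lambda\int z\mu\,dz=\lambda k+3/(16k)+o(1)$, since the first moment
of the limiting layer vanishes. These are the formulas (\ref{wall}).

Several of the tools used above have been employed before. The uniqueness argument
in (A) is of the type of Brezis and Oswald \cite{BO}, and Yu \cite{Yu} recently
proved that nodeless condensates minimize the free energy at fixed charge in a
holographic Abelian Higgs model. The perimeter term (\ref{e1}) is the analogue of
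Oldham's edge correction in linear diffusion \cite{Ol}, where the screening length
is prescribed. In our problem the screening length is generated by the field
itself, and this produces the cubic term, the constant $3/16$ and the walls. We
have proved minimality of the energy and have not studied the time evolution. For
the walls this minimality refers to the real torsion potential of (\ref{lag}); we
make no such claim for a complex scalar field. The effect of a quartic term in $V$
is left for future work.

\end{document}
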